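\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Almost all simplex-free families of sets are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
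\maketitle

\begin{abstract}
A $d$-simplex consists of $d+1$ sets with empty intersection, any $d$ of which share an element. The Erd\H{o}s--Chv\'atal conjecture, recently proved in full by Huang, says that for $3\le d+1\le k\le dn/(d+1)$ the stars are the largest $k$-uniform families on $[n]$ without a $d$-simplex. We solve the corresponding counting problem for every fixed $d\ge2$. As $n\to\infty$, uniformly over this entire range of $k$, almost every family without a $d$-simplex lies in a star, and there are $(n+o(1))2^{\binom{n-1}{k-1}}$ such families. It follows that for fixed $r\ge3$ almost all $r$-wise intersecting $k$-uniform families are trivial whenever $k\le(r-1)n/r$.
\end{abstract}

\section{Introduction}

Let $\binom{[n]}k$ be the collection of $k$-element subsets of $[n]=\{1,\ldots,n\}$. Sets $F_0,\ldots,F_d$ form a \emph{$d$-simplex} if they have no common element but every $d$ of them do. A subfamily of $\binom{[n]}k$ is \emph{trivial} if it lies in one of the \emph{stars} $\cS_x=\{F\in\binom{[n]}k:x\in F\}$. A trivial family contains no simplex.

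A $1$-simplex is a pair of disjoint sets, so the Erd\H{o}s--Ko--Rado theorem~\cite{EKR} bounds the size of a family without one. Erd\H{o}s (for $d=2$) and Chv\'atal~\cite{Chvatal} conjectured that stars are extremal for every $d$. Chv\'atal proved this for $k=d+1$, Frankl and F\"uredi~\cite{FF} for $n\ge n_0(k,d)$, Mubayi and Verstra\"ete~\cite{MV} for $d=2$, Keller and Lifshitz~\cite{KL} for $n\ge n_0(d)$, and Currier~\cite{Currier} for $n\ge2k-d+2$. The remaining cases were settled recently.

\begin{theorem}[Huang~\cite{Huang}]\label{thm:Huang}
Let $3\le d+1\le k\le dn/(d+1)$. If $\cF\subseteq\binom{[n]}k$ contains no $d$-simplex, then $|\cF|\le\binom{n-1}{k-1}$, with equality only for a star.
\end{theorem}

Let $S_d(n,k)$ be the number of subfamilies of $\binom{[n]}k$ with no $d$-simplex, and let $S_d^*(n,k)$ count those that are non-trivial. For $d=1$, Balogh, Das, Delcourt, Liu, and Sharifzadeh~\cite{BDDLS} showed that trivial families are typical when $n/k$ is large enough. The range was widened in~\cite{FK,BDLST,BGLW}, and then by Yang.

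\begin{theorem}[Yang~\cite{Yang}]
If $n\ge2k+3$ and $k\to\infty$, then $S_1^*(n,k)=o\bigl(2^{\binom{n-1}{k-1}}\bigr)$.
\end{theorem}

For $d\ge2$, the available results concern fixed $k$ and estimate only the logarithm of the number of families. A \emph{linear triangle} is a $2$-simplex whose members pairwise share exactly one point. Balogh, Narayanan, and Skokan~\cite{BNS} showed that $2^{\Theta(n^{k-1})}$ families avoid it. The constant in the exponent follows from a theorem of Jiang and Longbrake on hypertrees; see~\cite{BGM} for later work on linear cycles.

\begin{theorem}[Jiang and Longbrake~\cite{JL}]
For fixed $k\ge5$, the number of subfamilies of $\binom{[n]}k$ with no linear triangle, and hence also $S_2(n,k)$, is $2^{(1+o(1))\binom{n-1}{k-1}}$.
\end{theorem}

To our knowledge, no asymptotic formula for $S_d(n,k)$ with $k>d\ge2$ was known. We obtain one for each fixed $d$ and every $k$ allowed in Theorem~\ref{thm:Huang}.

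\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $c>0$ such that, if $n$ is sufficiently large and $d+1\le k\le dn/(d+1)$, then
\[
S_d^*(n,k)\le2^{\binom{n-1}{k-1}-cn}.
\]
In particular, $S_d(n,k)=(n+o(1))2^{\binom{n-1}{k-1}}$ uniformly in this range, and almost all families without a $d$-simplex are trivial.
\end{theorem}

The range cannot be enlarged. If $k<d$ or $k>dn/(d+1)$, there are no $d$-simplices. If $k=d$, the $d$-partite families already number $2^{\Omega(n^d)}$. The theorem includes the boundary $n=(d+1)k/d$, whereas for $d=1$ typical triviality fails at $n=2k$ and at $n=2k+1$~\cite{BGLW}.

A family is \emph{$r$-wise intersecting} if any $r$ of its members, not necessarily distinct, have a common element. Frankl~\cite{Frankl} proved that stars are the largest such families when $k\le(r-1)n/r$.

\begin{corollary}\label{cor:rwise}
Fix $r\ge3$. Uniformly for $2\le k\le(r-1)n/r$, there are $(n+o(1))2^{\binom{n-1}{k-1}}$ $r$-wise intersecting subfamilies of $\binom{[n]}k$, and almost all of them are trivial.
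\end{corollary}

The proof first attaches a star to all but a negligible number of families, and then counts the non-trivial families attached to one star. This division is also used for intersecting families in~\cite{BGLW,Yang}. We carry it out in three ranges, without using any known case of Theorem~\ref{thm:Huang}. When $k/n$ is small, we prove a stability estimate that is linear in the distance from the extremal size, and we describe each maximal family through its deviations from a star. When $k$ is linear in $n$, we use containers and pass to an auxiliary family with few disjoint pairs. When $k=d+1$, we count shadows, and the main tool is a form of the removal lemma whose error is relative to an arbitrary, possibly sparse, hypergraph.

\section{Preliminaries}

\subsection{Notation}

From now on $d\ge2$ is fixed, \emph{simplex} means $d$-simplex, $k\ge d+1$, and $n$ is sufficiently large. We put
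\[
N=\binom{n-1}{k-1}.
\]
Implied constants and the positive constants $c,c_1,c_2,\ldots$ depend only on $d$ unless stated otherwise. The value of $c$ may change between statements. All asymptotic estimates are uniform in $k$, and $\log$ has base $2$. We write $X-a$ for $X\setminus\{a\}$ and $X+b$ for $X\cup\{b\}$.

Let $\cF\subseteq\binom{[n]}k$. A \emph{facet} of a $k$-set is a subset of size $k-1$. The \emph{degree} of a $(k-1)$-set is the number of members of $\cF$ containing it, and the \emph{shadow} $\partial\cF$ consists of the $(k-1)$-sets of positive degree. For any $k$-set $X$ and $a\in X$, let
\[
P(X,a)=\{b\notin X:X-a+b\in\cF\}.
\]
A $k$-set $X\notin\cF$ is \emph{regular with apex $b$} if $P(X,a)=\{b\}$ for all $a\in X$. Every facet of a regular set has degree $1$. The other $k$-sets outside $\cF$ are \emph{irregular}.

\subsection{Tools}

We begin with three results on set systems. The second appears in an equivalent form in~\cite{Currier}, and the third is a special case of~\cite[Theorem~1.2]{DT}.

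\begin{theorem}[Bollob\'as~\cite{Bollobas}]\label{thm:Bollobas}
If $A_1,\ldots,A_m,B_1,\ldots,B_m$ have size at most $k$, and $A_i\cap B_j=\varnothing$ exactly when $i=j$, then $m\le\binom{2k}k$.
\end{theorem}

\begin{theorem}[Borg~\cite{Borg}]\label{thm:Borg}
Let $m\ge2r\ge2$ and $\cG^*\subseteq\cG\subseteq\binom{[m]}r$. If every member of $\cG^*$ meets every member of $\cG$, then $|\cG|+\frac{m-r}r|\cG^*|\le\binom mr$.
\end{theorem}

\begin{theorem}[Das and Tran~\cite{DT}]\label{thm:DT}
For every $\delta>0$ there is $\eps>0$ with the following property. Let $z\le2n/5$, and suppose that $\cH\subseteq\binom{[n]}z$ has size $(1\pm\eps)\binom{n-1}{z-1}$ and at most $\eps\binom{n-1}{z-1}\binom{n-z-1}{z-1}$ disjoint pairs. Then $\cH$ differs from a star of $\binom{[n]}z$ in at most $\delta\binom{n-1}{z-1}$ sets.
\end{theorem}

We use the container theorem of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST} in the following weighted form.

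\begin{theorem}[Nenadov and Pham~\cite{NP}]\label{thm:containers}
For all $\ell,K,\eps>0$ there is $K'$ such that the following holds. Let $\nu$ be a probability measure on the edges of an $\ell$-uniform hypergraph with vertex set $V$, and let $0<p\le1$. Suppose that a $\nu$-random edge contains any given nonempty set $X$ with probability at most $Kp^{|X|-1}/|V|$. Then every independent set $I$ has a subset $T$ with $|T|\le K'p|V|$ and $I\subseteq T\cup C(T)$, where $C(T)$ depends only on $T$ and the edges inside $C(T)$ have total measure less than $\eps$.
\end{theorem}

A \emph{clique} of an $r$-uniform hypergraph will mean an $(r+1)$-set all of whose $r$-subsets are edges. The next statement is the hypergraph removal lemma. It is trivial for $r=1$ and is due to Ruzsa and Szemer\'edi~\cite{RSz} for $r=2$.

\begin{theorem}[Gowers~\cite{Gowers}; Nagle, R\"odl, Schacht, and Skokan~\cite{NRS,RSk}]\label{thm:removal}
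For $r\ge1$ and $\eps>0$ there is $\delta>0$ such that, for large $n$, every $r$-uniform hypergraph on $n$ vertices with at least $\eps n^r$ edge-disjoint cliques has at least $\delta n^{r+1}$ cliques.
\end{theorem}

We also need standard facts about the Johnson scheme; see~\cite[Chapter~6]{GM}. Norms are taken with respect to uniform probability measures. The \emph{Johnson graph} on $\binom{[m]}r$ joins two sets that share $r-1$ points. Its Laplacian has eigenvalues $i(m+1-i)$ for $0\le i\le\min\{r,m-r\}$, and we write $f=\sum f_i$ for the corresponding decomposition of a function. In particular, the number of edges leaving a family $\cA$ is at least
\begin{equation}\label{eq:expansion}
m|\cA|\Bigl(1-|\cA|\big/\tbinom mr\Bigr).
\end{equation}
For $s\le r$, let $(Y,A)$ be a uniformly random pair with $Y\subseteq A\subseteq[m]$, $|Y|=s$, and $|A|=r$. Put $\Phi f(Y)=\E[f(A)\mid Y]$. Then
\begin{equation}\label{eq:singular}
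\|\Phi f\|_2^2=\sum_i\sigma_i^2\|f_i\|_2^2,\qquad
\sigma_i^2=\frac{\binom si\binom{m-r}i}{\binom ri\binom{m-s}i}\le\Bigl(\frac sr\Bigr)^i.
\end{equation}
The $\sigma_i$ are non-increasing. Hence families $\cH$ and $\cA$ of densities $h$ and $\alpha$ satisfy
\begin{equation}\label{eq:mixing}
\Pr(Y\in\cH,\ A\in\cA)\ge h\alpha-\sigma_1\sqrt{h(1-h)\alpha(1-\alpha)}.
\end{equation}
The following is the hypercontractive form of a logarithmic Sobolev inequality; see~\cite[Section~6]{Filmus}.

\begin{theorem}[Lee and Yau~\cite{LY}]\label{thm:LY}
For every $\xi>0$ there is $c_\xi>0$ such that, if $\xi m\le r\le(1-\xi)m$, $t\ge0$, and $q=1+e^{-c_\xi t}$, then every $f:\binom{[m]}r\to\mathbb R$ satisfies
\[
\sum_ie^{-2ti(m+1-i)/m}\|f_i\|_2^2\le\|f\|_q^2.
\]
\end{theorem}

\begin{lemma}\label{lem:smallset}
For every $\xi>0$ there is $\kappa\in(0,1)$ such that, if $\xi m\le r\le(1-\xi)m$ and $s\le2r/3$, then every $\cA\subseteq\binom{[m]}r$ of density $\alpha$ satisfies $\|\Phi1_\cA\|_2^2\le\alpha^{1+\kappa}$.
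\end{lemma}

\begin{proof}
Choose $t$ with $e^{-2t}=2/3$. Then $\sigma_i^2\le(2/3)^i\le e^{-2ti(m+1-i)/m}$. By \eqref{eq:singular} and Theorem~\ref{thm:LY}, $\|\Phi1_\cA\|_2^2\le\alpha^{2/q}$, where $1<q<2$ depends only on $\xi$.
\end{proof}

For $X\in\cF$, the last lemma is essentially~\cite[Lemma~1]{Currier}. We will also need it for $X\notin\cF$.

\begin{lemma}\label{lem:trace}
Let $\cF$ be simplex-free, let $X$ be a $k$-set, and let $D\subset X$ have size $d$. Suppose that the sets $P(X,a)$ with $a\in D$ are nonempty and are not all equal to the same singleton. Then no $G\in\cF$ satisfies $G\cap X=D$.
\end{lemma}

\begin{proof}
Choose $b_a\in P(X,a)$ for $a\in D$, not all equal, and put $F_a=X-a+b_a$. These $d$ members have intersection $X\setminus D\ne\varnothing$. Suppose that $G\cap X=D$. Then $G$ misses this intersection, while each $a\in D$ lies in $G$ and in every $F_{a'}$ with $a'\ne a$. So $G$ and the sets $F_a$ form a simplex.
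\end{proof}

\section{Reduction to fixed stars}\label{sec:reduction}

We distinguish three ranges:
\[
\text{(A)}\ \ d+2\le k\le\frac n{10d},\qquad
\text{(B)}\ \ \frac n{10d}<k\le\frac{dn}{d+1},\qquad
\text{(C)}\ \ k=d+1.
\]

\subsection{Range (A)}

Stability theorems for simplices were proved in~\cite{MR,KM,KL}. We need a bound that is linear in $N-|\cF|$ and polynomial in $k$. Our proof builds on the double count of Currier~\cite{Currier}, which is also used in~\cite{Huang,WF}. We keep the terms contributed by sets outside $\cF$, and they locate the star.

\begin{lemma}\label{lem:stability}
Let $k\ge d+1$ and $n\ge10dk$. For every simplex-free $\cF\subseteq\binom{[n]}k$ there is $x\in[n]$ with
\[
|\cS_x\setminus\cF|\le3k^3(N-|\cF|).
\]
In particular, $|\cF|\le N$.
\end{lemma}

\begin{proof}
Put $\Delta=N-|\cF|$ and $w=n-k$. Let $s_i$ be the number of $(k-1)$-sets of degree $i$, and let $I$ be the number of irregular sets. We first show that $I\le2nk\Delta$.

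Call a $d$-subset $D$ of a $k$-set $X$ \emph{unused in $X$} if no $G\in\cF$ has $G\cap X=D$. Let $u(X)$ be the proportion of $d$-subsets that are unused in $X$, and put $U=\sum_{X\notin\cF}u(X)$. For a fixed $D$, every member of $\cL=\{F\setminus D:D\subset F\in\cF\}$ meets every member of $\cL'=\{X\setminus D:D\text{ is unused in }X\}$. Apply Theorem~\ref{thm:Borg} to $\cL\cap\cL'\subseteq\cL\cup\cL'$, sum over $D$, and divide by $\binom kd$. This gives
\begin{equation}\label{eq:sumBorg}
|\cF|+U+\frac w{k-d}\sum_{F\in\cF}u(F)\le\binom nk=\frac nk(|\cF|+\Delta).
\end{equation}
Suppose that $F\in\cF$ has $t_i$ facets of degree $i$. By Lemma~\ref{lem:trace}, $D$ is unused in $F$ unless some $F-a$ with $a\in D$ has degree $1$, or all these facets have degree $2$. Hence
\[
1-u(F)\le\frac{dt_1}k+\Bigl(\frac{t_2}k\Bigr)^d\le\frac dk\Bigl(t_1+\frac{t_2}2\Bigr).
\]
Summing gives $\sum_Fu(F)\ge|\cF|-\frac dk(s_1+s_2)$. Substituting in \eqref{eq:sumBorg} and rearranging, we obtain
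\begin{equation}\label{eq:first}
\frac{k(k-d)}{dw}U+|\cF|-s_1-s_2\le\frac{n(k-d)}{dw}\Delta.
\end{equation}

Next count the pairs $(E,X)$ in which $X\notin\cF$ and $E$ is a facet of $X$. Their number is $nN-k|\cF|=w|\cF|+n\Delta$. It also equals $(w+1)s_0+ws_1+J$, where $J$ counts the pairs in which $E$ has degree at least $2$. Thus
\begin{equation}\label{eq:second}
s_0+s_1+\frac Jw\le|\cF|+\frac nw\Delta.
\end{equation}
We have $(w-1)s_2\le J\le kI$. Adding \eqref{eq:first} and \eqref{eq:second}, and using $k-d\ge1$, yields
\begin{equation}\label{eq:third}
\frac k{dw}U+s_0-\frac{kI}{w(w-1)}\le\frac{nk}{dw}\Delta.
\end{equation}
Let $X$ be irregular with no facet of degree $0$. For at least $k-1$ pairs $\{a,a'\}\subset X$, the sets $P(X,a)$ and $P(X,a')$ are not the same singleton. A random $d$-subset contains such a pair with probability at least $2/k$, so $u(X)\ge2/k$ by Lemma~\ref{lem:trace}. Therefore
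\[
I\le(w+1)s_0+\frac{kU}2\le dws_0+kU.
\]
Since $w-1\ge2dk$, inequality \eqref{eq:third} now gives $I\le2nk\Delta$. In particular, $\Delta\ge0$.

Let $\cX_b\subseteq\binom{[n]-b}k$ be the family of regular sets with apex $b$, and put $M=\binom{n-1}k$. Choose $x$ with $|\cX_x|$ largest, and write $|\cX_x|=(1-\xi)M$. In the Johnson graph on $\binom{[n]-b}k$, a neighbor of a member of $\cX_b$ lies outside $\cF$, and is either irregular or in $\cX_b$. Each irregular set has $kw$ neighbors in $\binom{[n]}k$, and the families $\cX_b$ are disjoint. Summing \eqref{eq:expansion} over $b$ therefore gives
\[
(n-1)\xi\sum_b|\cX_b|\le kwI.
\]
As $\sum_b|\cX_b|=M+\Delta-I\ge M-I$, it follows that $\xi M\le(k+1)I$. Finally, if $E+x\in\cS_x\setminus\cF$, then none of the $w$ sets of $\binom{[n]-x}k$ containing $E$ belongs to $\cX_x$. Hence
\[
|\cS_x\setminus\cF|\le\frac{k\xi M}w\le\frac{2nk^2(k+1)}w\Delta\le3k^3\Delta.\qedhere
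\]
\end{proof}

\subsection{Range (B)}

In this range $\binom nk$ and $\binom{n-1}k$ have order $N$, and $N$ is exponential in $n$. We use the following consequence of the concentration of the hypergeometric distribution.

\begin{itemize}
\item[$(*)$] Let $T\subseteq[n]$ have size $\Omega(n)$. Choose at most $d$ sets independently, each uniformly among the subsets of a prescribed size $\Omega(n)$ of some ground set between $T$ and $[n]$. With probability $1-o(1)$ they have a common point in $T$.
\end{itemize}

Put $z=\lceil n/(d+1)\rceil$, so that $z\le n-k$. Place $[n]$ on a circle in random order, and let $Z_0,\ldots,Z_d$ be consecutive arcs of length $z$. They cover $[n]$, the arcs $Z_0$ and $Z_1$ are disjoint, and each arc has at least $z-d$ points that lie in no other arc. Given the arcs, choose $F_i$ uniformly among the $k$-sets disjoint from $Z_i$, independently for $0\le i\le d$. Then $\bigcap F_i=\varnothing$, and by $(*)$ the sets $F_i$ form a simplex with probability $1-o(1)$.

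Let $\nu$ be the law of $\{F_0,\ldots,F_d\}$ conditioned on being a simplex. For a family $\cC$, write $\nu[\cC]$ for the measure of the simplices inside $\cC$.

\begin{lemma}\label{lem:robust}
For every $\zeta>0$ there is $\eps>0$ such that, in range \textup{(B)} and for large $n$, every $\cC\subseteq\binom{[n]}k$ with $|\cC|\ge(1-\eps)N$ and $\nu[\cC]\le\eps$ satisfies $|\cC\setminus\cS_x|\le\zeta N/2$ for some $x$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence of families with $n\to\infty$, $|\cC|\ge(1-o(1))N$, and $\nu[\cC]=o(1)$, and to find $x$ with $|\cC\setminus\cS_x|=o(N)$.

For a $z$-set $Z$, let $\varphi(Z)$ be the proportion of the $k$-sets disjoint from $Z$ that belong to $\cC$. Then
\[
\beta:=\E\prod_{i=0}^d\varphi(Z_i)=\Pr(F_0,\ldots,F_d\in\cC)=o(1).
\]
Choose $\delta\to0$ with $\beta=o(\delta^{d+1})$. Let $\cH=\{Z:\varphi(Z)\le\delta\}$, let $h$ be its density, and let $W$ be the number of indices $i$ with $Z_i\in\cH$. Markov's inequality gives $\Pr(W=0)\le\beta/\delta^{d+1}=o(1)$. Since $\E W=(d+1)h$, we have $h\ge1/(d+1)-o(1)$.

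Let $\gamma\ge k/n-o(1)$ be the density of $\cC$. By the definition of $\cH$,
\begin{equation}\label{eq:HC}
\Pr(Z_0\in\cH,\ F_0\in\cC)\le\delta.
\end{equation}
Apply \eqref{eq:mixing} to the nested pair $Z_0\subseteq[n]\setminus F_0$. As $h$ and $\gamma$ are bounded away from zero, we get
\[
h\gamma\le\frac{zk}{(n-z)(n-k)}(1-h)(1-\gamma)+o(1).
\]
Using $\gamma\ge k/n-o(1)$ on both sides gives $h\le\frac z{n-z}(1-h)+o(1)$. Thus $h=z/n+o(1)$ and $\E W=1+o(1)$. It follows that
\[
\Pr(Z_0,Z_1\in\cH)\le\Pr(W\ge2)\le\E W-\Pr(W\ge1)=o(1).
\]
Here $(Z_0,Z_1)$ is a uniformly random disjoint pair, and $z\le2n/5$ because $d\ge2$. By Theorem~\ref{thm:DT}, there is $x$ with $\Pr(x\in Z_0,\ Z_0\notin\cH)=o(1)$. Together with \eqref{eq:HC}, this gives
\[
\frac z{n-k}\cdot\frac{|\cC\setminus\cS_x|}{\binom nk}=\Pr(x\in Z_0,\ F_0\in\cC)=o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:globalB}
For every $\zeta>0$ there is $c=c(d,\zeta)>0$ such that, in range \textup{(B)}, all but at most $2^{(1-c)N}$ simplex-free families $\cF$ satisfy $|\cF\setminus\cS_x|\le\zeta N$ for some $x$.
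\end{lemma}

\begin{proof}
After conditioning on being a simplex, the law of $(F_0,\ldots,F_d)$ is still invariant under permutations of $[n]$. So each $F_i$ is uniform. Two members $F,G$ of a simplex satisfy $0<|F\cap G|<k$, so $G$ has at least $k$ images under the permutations preserving $F$. Hence $\Pr(F_j=G\mid F_i=F)\le1/k$ for $i\ne j$. Theorem~\ref{thm:containers} therefore applies to the hypergraph of simplices with $K=(d+1)^2$ and $p=k^{-1/d}$. We take $\eps$ from Lemma~\ref{lem:robust}.

Each simplex-free family lies in some $\cT\cup\cC(\cT)$ with $|\cT|=o(N)$ and $\nu[\cC(\cT)]<\eps$. There are $2^{o(N)}$ choices for $\cT$. Those with $|\cC(\cT)|<(1-\eps)N$ account for at most $2^{(1-\eps+o(1))N}$ families. For all the others, Lemma~\ref{lem:robust} gives $x$ with $|\cF\setminus\cS_x|\le\zeta N/2+o(N)$.
\end{proof}

\subsection{Range (C)}

Here facets have size $d$ and $N=\binom{n-1}d$. A \emph{packing} is a family of $k$-sets no two of which share a facet.

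\begin{lemma}\label{lem:shadow}
Let $k=d+1$ and let $\cF$ be simplex-free.
\begin{enumerate}
\item[(i)] If $X$ is a $k$-set and all the sets $P(X,a)$ are nonempty, then they are all equal to one singleton. In particular, every clique of $\partial\cF$ is a member of $\cF$ or is regular.
\item[(ii)] If $\cP\subseteq\cF$ is a packing, then the cliques of $\partial\cP$ are exactly the members of $\cP$.
\item[(iii)] Let $\cP$ be a maximal packing in $\cF$, and let $\cR$ consist of the members of $\partial\cP$ of degree at least $2$ in $\cF$. Then the triple $(\partial\cF,\partial\cP,\cR)$ determines $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), every $d$-subset of $X$ has the form $G\cap X$ with $G\in\cF$. By Lemma~\ref{lem:trace}, any $d$ of the sets $P(X,a)$ are the same singleton. As $d\ge2$, all of them are.

For (ii), apply (i) to $\cP$. A regular set $X$ with apex $b$ would give two members $X-a+b$ and $X-a'+b$ of $\cP$ with a common facet.

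For (iii), we recover $\cP$ from $\partial\cP$ by (ii). By maximality, every member of $\cF\setminus\cP$ has a facet in $\cR$. Conversely, a clique of $\partial\cF$ with a facet in $\cR$ is not regular, so it belongs to $\cF$ by (i).
\end{proof}

The next lemma is the relative form of Theorem~\ref{thm:removal} mentioned in the introduction.

\begin{lemma}\label{lem:relative}
Let $k=d+1$, $\eps>0$, and $n\ge n_0(d,\eps)$. Let $\cP\subseteq\binom{[n]}k$ be a packing and let $\cM\subseteq\binom{[n]}d$. Suppose that every $k$-set $X\notin\cP$ with a facet in $\partial\cP$ also has a facet in $\cM\setminus\partial\cP$. Then $|\cP|\le\eps|\cM|$.
\end{lemma}

\begin{proof}
Put $\eps_d=1$ and $\delta_d=1/2$. For $j=d,d-1,\ldots,1$, define
\[
\eps_{j-1}=\frac{\eps\,\eps_j\delta_j}{2^{d+1}kd},
\]
and let $\delta_{j-1}$ be given by Theorem~\ref{thm:removal} for $r=d-j+1$ and $\eps_{j-1}$. Call a set $T$ of size $j\le d$ \emph{heavy} if it lies in at least $\eps_jn^{d-j}$ members of $\cP$. Since $\cP$ is a packing, no $j$-set lies in more than $n^{d-j}$ members.

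Let $T$ be a heavy $j$-set. We claim that there are at least $\delta_jn^{d-j+1}$ sets $X\supset T$ of size $k$ such that every facet of $X$ containing $T$ is in $\partial\cP$. This is clear for $j=d$. For $j<d$, apply Theorem~\ref{thm:removal} to $\{E\setminus T:T\subset E\in\partial\cP\}$, in which the sets $F\setminus T$ with $T\subset F\in\cP$ are edge-disjoint cliques.

At least half of these sets $X$ lie outside $\cP$. By hypothesis, each such $X$ has a facet in $\cM\setminus\partial\cP$, and this facet must be $X-t$ for some $t\in T$. In particular, the empty set is not heavy.

For $1\le j\le d$, let $\tau_j$ be the number of inclusion-minimal heavy sets of size $j$. They give at least $\tau_j\delta_jn^{d-j+1}/2$ pairs $(T,X)$ as above. Each pair is determined by the facet $X-t\in\cM$, its subset $T'=T-t$, and the point $t$. As $T'$ is not heavy, at most $k\eps_{j-1}n/\eps_j$ points $t$ make $T'+t$ heavy. Thus
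\[
\frac12\tau_j\delta_jn^{d-j+1}\le|\cM|\cdot2^d\cdot\frac{k\eps_{j-1}n}{\eps_j},
\]
that is, $\tau_jn^{d-j}\le\eps|\cM|/d$. The facets of every member of $\cP$ are heavy, so every member contains a minimal heavy set. Hence $|\cP|\le\sum_{j=1}^d\tau_jn^{d-j}\le\eps|\cM|$.
\end{proof}

\begin{lemma}\label{lem:globalC}
There are $\eta,c>0$ such that, in range \textup{(C)}, all but at most $2^{(1-c)N}$ simplex-free families $\cF$ satisfy $|\cF\cap\cS_x|\ge\eta N$ for some $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shadow}(ii) and Lemma~\ref{lem:relative} with $\cM=\binom{[n]}d$, every packing in a simplex-free family has $o(n^d)$ members. By Lemma~\ref{lem:shadow}(iii), at most $2^{o(n^d)}$ simplex-free families have any given shadow.

Call a $2d$-set \emph{complete} in a $d$-uniform hypergraph if all its $d$-subsets are edges. In a uniformly random $d$-uniform hypergraph on $[n]$, the expected number of complete sets is $\Omega(n^{2d})$. Changing one edge changes this number by at most $n^d$. By the bounded differences inequality, it falls below half its mean with probability $e^{-\Omega(n^d)}$. Since $\binom nd=(1+o(1))N$, all but $2^{(1-c)N}$ simplex-free families $\cF$ have $\Omega(n^{2d})$ complete sets in $\partial\cF$.

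Take such a family. By Lemma~\ref{lem:stability}, $|\cF|\le N$, so only $O(n^{2d-1})$ complete sets contain a member of $\cF$. Let $Y$ be any other complete set. All its $k$-subsets are regular by Lemma~\ref{lem:shadow}(i), and two regular sets with a common facet have the same apex. So there is a point $b(Y)$ such that, for every $d$-set $E\subset Y$, the only member of $\cF$ containing $E$ is $E+b(Y)$.

Some $d$-set $E$ lies in $\Omega(n^d)$ of these sets $Y$, and they all have the same point $b(Y)=x$. The sets $(Y\setminus E)+x$ are then distinct members of $\cF\cap\cS_x$.
\end{proof}

Fix $\eta$ as in Lemma~\ref{lem:globalC}, and let $\zeta>0$. We say that a simplex-free family $\cF$ is \emph{centered at $x$} if
\begin{itemize}
\item in range (A), some maximal simplex-free $\cC\supseteq\cF$ satisfies $|\cS_x\setminus\cC|\le3k^3(N-|\cC|)$;
\item in range (B), $|\cF\setminus\cS_x|\le\zeta N$;
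\item in range (C), $|\cF\cap\cS_x|\ge\eta N$.
\end{itemize}
Lemmas~\ref{lem:stability}, \ref{lem:globalB}, and \ref{lem:globalC} together give the following.

\begin{theorem}\label{thm:reduce}
For every $\zeta>0$ there is $c=c(d,\zeta)>0$ such that all but at most $2^{(1-c)N}$ simplex-free families are centered at some point.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

The second half of the argument is the following bound, which is proved in Section~\ref{sec:local}.

\begin{theorem}\label{thm:local}
There are $\zeta,c>0$, depending only on $d$, such that for each $x\in[n]$ at most $2^{N-cn}$ non-trivial simplex-free families are centered at $x$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:local}]
Apply Theorem~\ref{thm:reduce} with the value of $\zeta$ from Theorem~\ref{thm:local}. For some $c_0>0$ we get
\[
S_d^*(n,k)\le2^{(1-c_0)N}+n2^{N-c_0n}.
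\]
Since $N\ge n$, this is at most $2^{N-c_0n/2}$ for large $n$.

Two stars share $N-\binom{n-2}{k-1}\le N-(n-2)$ sets. So the number of trivial families lies between $\bigl(n-\binom n22^{2-n}\bigr)2^N$ and $n2^N$. The formula for $S_d(n,k)$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rwise}]
Trivial families are $r$-wise intersecting, and the count above is valid for all $2\le k\le n-2$. An $r$-wise intersecting family has no $(r-1)$-simplex, so Theorem~\ref{thm:main} handles $k\ge r$. If $k<r$, every $r$-wise intersecting family is trivial. Indeed, in a non-trivial family, one member together with a member avoiding each of its points gives at most $k+1\le r$ sets with empty intersection.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Fix $x\in[n]$ and put $V=[n]-x$. We prove one claim for each range. The first adapts the use of set pairs for counting maximal intersecting families in~\cite{BDDLS}. We apply it separately to each $d$-set, and record only the $d$-sets at which the family differs from $\cS_x$.

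\begin{claim}\label{claim:A}
In range \textup{(A)}, at most $2^{N-cn}$ non-trivial simplex-free families are centered at $x$.
\end{claim}

\begin{proof}
For a family $\cC$ and a $d$-set $D$, define the \emph{profile}
\[
\pi_\cC(D)=\{Z\subseteq[n]:|Z|\le k,\text{ and some }F\in\cC\text{ contains }D\text{ and is disjoint from }Z\}.
\]
Take a minimal subfamily of $\cC$ with the same profile at $D$. For each of its members there is a set of size at most $k$ that misses this member and meets all the others. By Theorem~\ref{thm:Bollobas}, the subfamily has at most $4^k$ members. So there are at most $n^{k4^k}$ possible profiles at $D$.

We next show that a maximal simplex-free family $\cC$ is determined by its profiles. If $G\in\cC$, then for every $d$-set $D\subset G$, the profile $\pi_\cC(D)$ contains every set of size at most $k$ disjoint from $G$. Suppose instead that $G\notin\cC$. By maximality, $G$ forms a simplex with some $F_1,\ldots,F_d\in\cC$. Choose $v_i\in G\cap\bigcap_{j\ne i}F_j$. These points are distinct, because $v_i\notin F_i$. Put $D=\{v_1,\ldots,v_d\}$ and $Z=\bigcap F_i$. Then $Z$ is disjoint from $G$. However, $Z\notin\pi_\cC(D)$, since a member containing $D$ and missing $Z$ would form a simplex with $F_1,\ldots,F_d$. Thus the profiles decide whether $G\in\cC$.

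Now let $\cC$ be maximal and non-trivial, and suppose that $\cM=\cS_x\setminus\cC$ satisfies $|\cM|\le3k^3(N-|\cC|)$. Call $D$ \emph{abnormal} if $\pi_\cC(D)\ne\pi_{\cS_x}(D)$, and let $s$ be the number of abnormal sets. Every $d$-subset of a member of $\cC\setminus\cS_x$ is abnormal, as $Z=\{x\}$ shows. So $s\ge1$. To bound $s$ from above, put $L=\binom{n-2k}{k-d-1}$ and consider two cases.

First suppose that some $Z$ lies in $\pi_{\cS_x}(D)\setminus\pi_\cC(D)$. Every $k$-set containing $D+x$ and missing $Z$ is in $\cM$, and there are at least $L$ of these. Hence at most $k^d|\cM|/L$ sets $D$ are of this kind.

Otherwise some $Z$ lies in $\pi_\cC(D)\setminus\pi_{\cS_x}(D)$, and then $D\subset A$ for some $A\in\cC\setminus\cS_x$. If for each $a\in D$ there were $F_a\in\cC\cap\cS_x$ with $F_a\cap A=D-a$, these sets would form a simplex with $A$. So for some $a\in D$, the set $D-a$ lies in at least
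\[
\binom{n-k-1}{k-d}\ge\frac{nL}{2k}
\]
members of $\cM$. At most $2k^d|\cM|/(nL)$ sets of size $d-1$ have this property. Hence at most $2k^d|\cM|/L$ sets $D$ are of this second kind.

It follows that $s\le3k^d|\cM|/L\le9k^{d+3}(N-|\cC|)/L$. Since $k\ge d+2$ and $n\ge20k$, we have
\[
L\ge\Bigl(\frac n{2k}\Bigr)^{k-d-1}\ge\frac n{2k}10^{k-d-2}.
\]
Therefore $N-|\cC|\ge c_1k4^kns$ for some $c_1>0$. The family $\cC$ is determined by its abnormal sets and their profiles, so at most $(n^dn^{k4^k})^s\le n^{2k4^ks}$ families $\cC$ have a given value of $s$. Counting all their subfamilies, we obtain at most
\[
\sum_{s\ge1}2^{N-sk4^k(c_1n-2\log n)}\le2^{N-cn}
\]
families.
\end{proof}

\begin{claim}\label{claim:B}
If $\zeta>0$ is small enough in terms of $d$, then in range \textup{(B)} at most $2^{N-cn}$ non-trivial simplex-free families are centered at $x$.
\end{claim}

\begin{proof}
Put $M=\binom{n-1}k$, so that $N/d\le M\le10dN$. Fix the nonempty family $\cA=\cF\setminus\cS_x\subseteq\binom Vk$, and let $\alpha=|\cA|/M\le d\zeta$. Call a $d$-element subfamily of $\cS_x$ \emph{forbidden} if it forms a simplex with a member of $\cA$. Take a maximal collection of pairwise disjoint forbidden subfamilies, and let $\cM\subseteq\cS_x$ be their union. Every forbidden subfamily has a member in $\cM$. We show that $\cM$ is large.

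Put $y=\lceil k/d\rceil$, so that $y\le n-k$ and $y\le2k/3$. Choose $A\in\binom Vk$ uniformly, place it on a circle in random order, and let $Y_1,\ldots,Y_d$ be consecutive arcs of length $y$. These arcs cover $A$. Given the arcs, choose $B_i$ uniformly among the members of $\cS_x$ disjoint from $Y_i$, independently for $1\le i\le d$.

The sets $A,B_1,\ldots,B_d$ have empty intersection, and the $B_i$ all contain $x$. Each $Y_i$ has at least $y-d$ points in no other arc, so by $(*)$ it meets $\bigcap_{j\ne i}B_j$ with probability $1-o(1)$. Thus, conditionally on any value of $A$, the $d+1$ sets form a simplex with probability at least $1/2$. The pairs $(A,B_i)$ have the same law, so
\[
\Pr(A\in\cA,\ B_1\in\cM)\ge\frac\alpha{2d}.
\]
Put $g(Y)=\Pr(B_1\in\cM\mid Y_1=Y)$. As $B_1$ is uniform on $\cS_x$, we have $\E g^2\le\E g=|\cM|/N$. The sets $A$ and $B_1$ are independent given $Y_1$. Cauchy--Schwarz and Lemma~\ref{lem:smallset}, with $m=n-1$ and $\xi=1/(10d)$, give
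\[
\frac{\alpha^2}{4d^2}\le\Bigl(\E\bigl[\Phi1_\cA(Y_1)\,g(Y_1)\bigr]\Bigr)^2\le\alpha^{1+\kappa}\frac{|\cM|}N.
\]
Hence $|\cM|\ge\alpha^{1-\kappa}N/(4d^2)$.

The family $\cF\cap\cS_x$ contains none of our $|\cM|/d$ disjoint forbidden subfamilies. So, for some $c_2>0$, the number of choices for it is at most
\[
2^N(1-2^{-d})^{|\cM|/d}\le2^{N-2c_2\alpha^{1-\kappa}N}.
\]
At most $(e/\alpha)^{\alpha M}$ families $\cA$ have density $\alpha$. Choose $\zeta$ so that $10d\alpha\log(e/\alpha)\le c_2\alpha^{1-\kappa}$ whenever $0<\alpha\le d\zeta$. Since $\alpha\ge1/M$, each possible value of $\alpha$ contributes at most
\[
2^{N-c_2\alpha^{1-\kappa}N}\le2^{N-c_2M^\kappa/(10d)}
\]
families. There are at most $2^n$ values of $\alpha$, and $M^\kappa$ is exponential in $n$. The claim follows.
\end{proof}

\begin{claim}\label{claim:C}
In range \textup{(C)}, at most $2^{N-cn}$ non-trivial simplex-free families are centered at $x$.
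\end{claim}

\begin{proof}
Write $\cA=\cF\setminus\cS_x\ne\varnothing$ and $\cB=\{F-x:x\in F\in\cF\}\subseteq\binom Vd$, so that $|\cB|\ge\eta N$. Call a $(d-1)$-subset of $V$ \emph{poor} if it lies in at most two members of $\cB$. Let $q$ be the number of poor sets, let $\cU$ be the family of $d$-subsets of $V$ that contain a poor set, and put $u=|\cU|$.

We have $\partial\cA\subseteq\cU$. Indeed, suppose that $E\in\partial\cA$ contains no poor set, and let $X=E+x$. Then $P(X,x)\ne\varnothing$ and $|P(X,a)|\ge2$ for all $a\in E$, contrary to Lemma~\ref{lem:shadow}(i). In particular, $q\ge1$. Also $|\cB\cap\cU|\le2q=O(n^{d-1})$, and so
\begin{equation}\label{eq:u}
u\ge\frac{q(n-d)}d,\qquad N-u\ge\frac{\eta N}2.
\end{equation}
For a given $q$, there are at most $n^{3dq}$ choices for the poor sets and for $\cB\cap\cU$. Fix these. We count the choices for $\cA$ and $\cB'=\cB\setminus\cU$.

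Call a $k$-set $X\subseteq V$ \emph{mixed} if it has a facet in $\cU$ and a facet outside $\cU$. The key restriction is that
\begin{equation}\label{eq:mixed}
\text{no mixed set is a clique of }\cT:=\partial\cA\cup\cB'.
\end{equation}
To see this, suppose that a mixed set $X$ is such a clique. Then $X\notin\cF$, because $\partial\cA\subseteq\cU$. A facet in $\cB'$ puts $x$ into one of the sets $P(X,a)$, and a facet in $\partial\cA$ puts a point of $V$ into another. This contradicts Lemma~\ref{lem:shadow}(i).

By \eqref{eq:expansion} and \eqref{eq:u}, $\Omega(nu)$ edges of the Johnson graph on $\binom Vd$ leave $\cU$. The union of the ends of such an edge is mixed, and each mixed set arises from at most $k^2$ edges. A $k$-set shares a facet with at most $kn$ others, so there is a packing of $\Omega(u)$ mixed sets. By \eqref{eq:mixed}, there is $c_3\in(0,1)$ such that $\cT$ has at most $2^{N-2c_3u}$ possible values. Note that $\cT$ determines both $\partial\cA=\cT\cap\cU$ and $\cB'=\cT\setminus\cU$.

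For each simplex-free $\cA$, fix a maximal packing $\cP\subseteq\cA$. By Lemma~\ref{lem:shadow}(iii), $\cA$ is determined by $\partial\cA$ and two further subsets of $\cU$, each of size at most $k|\cP|$. By the entropy bound for binomial sums, we can fix $\eps=\eps(d)>0$ so that $\cU$ has at most $2^{c_3u/2}$ subsets of size at most $k\eps u$. The pairs $(\cA,\cB')$ with $|\cP|\le\eps u$ then number at most $2^{N-c_3u}$.

Now suppose that $|\cP|>\eps u$. There are at most $8^u$ choices for $\cA$, since it is determined by three subsets of $\cU$. Fix one. Call a mixed set $X$ \emph{dangerous} if all its facets in $\cU$ belong to $\partial\cP$, and let $\sigma(X)$ be the set of its facets outside $\cU$. Then $1\le|\sigma(X)|\le d$, and $\sigma(X)\not\subseteq\cB'$ by \eqref{eq:mixed}. Take a maximal collection $\sigma(X_1),\ldots,\sigma(X_g)$ of pairwise disjoint sets of this form, and put
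\[
\cM=\cU\cup\sigma(X_1)\cup\dots\cup\sigma(X_g).
\]

We check the hypothesis of Lemma~\ref{lem:relative} on the ground set $V$. Let $X\subseteq V$ be a $k$-set outside $\cP$ with a facet in $\partial\cP$. By Lemma~\ref{lem:shadow}(ii), it also has a facet outside $\partial\cP$. If one such facet lies in $\cU$, we are done. Otherwise $X$ is dangerous, so $\sigma(X)$ meets some $\sigma(X_i)$. In both cases $X$ has a facet in $\cM\setminus\partial\cP$.

Lemma~\ref{lem:relative} now gives $\eps u<|\cP|=o(u+dg)$. So $g/u\to\infty$, uniformly in all choices made. For large $n$ there are therefore at most $2^N(1-2^{-d})^g\le2^{N-4u}$ choices for $\cB'$. Thus the pairs $(\cA,\cB')$ with $|\cP|>\eps u$ number at most $2^{N-u}$.

Adding the two cases and using \eqref{eq:u}, we obtain at most
\[
\sum_{q\ge1}n^{3dq}\,2^{N+1-c_3q(n-d)/d}\le2^{N-cn}
\]
families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
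Take $\zeta$ from Claim~\ref{claim:B}, and take the smallest of the constants $c$ in Claims~\ref{claim:A}, \ref{claim:B}, and \ref{claim:C}.
\end{proof}

\section{Concluding Remarks}

The saving $cn$ in Theorem~\ref{thm:main} has the correct order when $k=d+1$. Fix a $k$-set $A$ and a point $x\notin A$. In a simplex containing $A$, every other member meets $A$ in at least $d-1$ points. Only $O(n)$ members of $\cS_x$ do so. Adding $A$ to any family of the remaining members of $\cS_x$ gives a simplex-free family, and almost all of these are non-trivial. Hence
\[
S_d^*(n,d+1)=2^{\binom{n-1}d-\Theta(n)}.
\]
For larger $k$ the proof gives larger savings, and it would be of interest to determine $S_d^*(n,k)$ asymptotically.

Theorem~\ref{thm:Huang} holds for all $d$, whereas our argument keeps $d$ fixed. The constants in Theorems~\ref{thm:containers} and~\ref{thm:removal}, in particular, deteriorate as $d$ grows. We do not know whether almost all simplex-free families are trivial uniformly over all $2\le d<k\le dn/(d+1)$.

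\begin{thebibliography}{99}
\small

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu, and M. Sharifzadeh, Intersecting families of discrete structures are typically trivial, \emph{J. Combin. Theory Ser. A} 132 (2015).

\bibitem{BDLST} J. Balogh, S. Das, H. Liu, M. Sharifzadeh, and T. Tran, Structure and supersaturation for intersecting families, \emph{Electron. J. Combin.} 26 (2019).

\bibitem{BGLW} J. Balogh, R. I. Garcia, L. Li, and A. Z. Wagner, Intersecting families of sets are typically trivial, \emph{J. Combin. Theory Ser. B} 164 (2024).

\bibitem{BGM} J. Balogh, R. I. Garcia, and A. Methuku, Counting hypergraphs without linear cycles of fixed length, arXiv:2609.38772.

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{BNS} J. Balogh, B. Narayanan, and J. Skokan, The number of hypergraphs without linear cycles, \emph{J. Combin. Theory Ser. B} 134 (2019).

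\bibitem{Bollobas} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965).

\bibitem{Borg} P. Borg, A short proof of a cross-intersection theorem of Hilton, \emph{Discrete Math.} 309 (2009).

\bibitem{Chvatal} V. Chv\'atal, An extremal set-intersection theorem, \emph{J. London Math. Soc.} 9 (1974).

\bibitem{Currier} G. Currier, New results on simplex-clusters in set systems, \emph{Combinatorica} 41 (2021); arXiv:2001.01812.

\bibitem{DT} S. Das and T. Tran, Removal and stability for Erd\H{o}s--Ko--Rado, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{EKR} P. Erd\H{o}s, C. Ko, and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961).

\bibitem{Filmus} Y. Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, \emph{Electron. J. Combin.} 23 (2016); arXiv:1406.0142.

\bibitem{Frankl} P. Frankl, On Sperner families satisfying an additional condition, \emph{J. Combin. Theory Ser. A} 20 (1976).

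\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, \emph{J. Combin. Theory Ser. A} 45 (1987).

\bibitem{FK} P. Frankl and A. Kupavskii, Counting intersecting and pairs of cross-intersecting families, \emph{Combin. Probab. Comput.} 27 (2018).

\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2015.

\bibitem{Gowers} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.} 166 (2007).

\bibitem{Huang} J. Huang, The Erd\H{o}s--Chv\'atal simplex conjecture, arXiv:2609.14470.

\bibitem{JL} T. Jiang and S. Longbrake, On the number of $H$-free hypergraphs, arXiv:2409.06810.

\bibitem{KM} P. Keevash and D. Mubayi, Set systems without a simplex or a cluster, \emph{Combinatorica} 30 (2010).

\bibitem{KL} N. Keller and N. Lifshitz, The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex conjecture, \emph{Adv. Math.} 392 (2021).

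\bibitem{LY} T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} 26 (1998).

\bibitem{MR} D. Mubayi and R. Ramadurai, Simplex stability, \emph{Combin. Probab. Comput.} 18 (2009).

\bibitem{MV} D. Mubayi and J. Verstra\"ete, Proof of a conjecture of Erd\H{o}s on triangles in set-systems, \emph{Combinatorica} 25 (2005).

\bibitem{NRS} B. Nagle, V. R\"odl, and M. Schacht, The counting lemma for regular $k$-uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006).

\bibitem{NP} R. Nenadov and H. T. Pham, Short proof of the hypergraph container theorem, arXiv:2408.08514.

\bibitem{RSk} V. R\"odl and J. Skokan, Applications of the regularity lemma for uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006).

\bibitem{RSz} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978).

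\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015).

\bibitem{WF} Y. Wu and L. Feng, The Keevash--Mubayi simplex-cluster conjecture, arXiv:2610.08567.

\bibitem{Yang} J. Yang, Intersecting families of sets are usually trivial for $n\ge2k+3$, arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
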